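# When do monads have colimits? Size bounds, independence, and the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open problems on colimits of monads. Adámek asked whether arbitrarily large joint pre-fixpoints guarantee a coproduct over general base categories. They do not, even over graphs. A cardinal form of the condition does give all small colimits of monomorphism-preserving monads over Grothendieck toposes and Grothendieck abelian categories. Over arbitrary locally finitely presentable categories, the cardinal criterion is independent of ZFC. Adámek, Bowler, Levy and Milius asked whether every accessible monad on Set has a coproduct with every free monad. We prove that this is equivalent to a statement about ultrafilters. It holds in $L$ and fails if there is a strongly compact cardinal. Finally, monads on a Grothendieck topos have coequalizers exactly when the topos satisfies the axiom of choice.

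## 1. Introduction

### Previous results

A colimit of monads combines algebraic theories or computational effects. Kelly [13] proved that small diagrams of *accessible* monads on a locally presentable category have colimits. Without accessibility, the best general results I know are the following.

* Two consistent monads on Set have a coproduct iff they have arbitrarily large common fixpoints or one is essentially an exception monad (Adámek, Bowler, Levy and Milius [4]).
* Suppose the base is complete and cocomplete, has stable monomorphisms, and **all its epimorphisms split**. Then monads have coequalizers, and every small diagram of mono-preserving monads with arbitrarily large joint pre-fixpoints has a colimit (Adámek [1, 3.9–3.10]).
* Over more general bases, such pre-fixpoints give coproducts of *separated* monads, whose units have complements. Coequalizers can fail to exist over graphs [1].

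Here $(S_i)$ has *arbitrarily large joint pre-fixpoints* if, for every object $A$ and cardinal $\alpha>0$, there is an object $X\cong X+A\cong\alpha\cdot X$ with monomorphisms $S_iX\rightarrowtail X$ for all $i$. The dot denotes a copower.

These papers pose two problems which, to my knowledge, have remained open.

**Problem 1** [1, Introduction]. Do arbitrarily large joint pre-fixpoints suffice for coproducts of general monads over reasonably general categories?

**Problem 2** [4, Open Problem VIII.15]. Does every accessible monad on Set have coproducts with all free monads?

### New results

**Theorem A.** *On the category of graphs there are two mono-preserving monads, one of them finitary, with arbitrarily large joint pre-fixpoints and no coproduct.*

So Problem 1 has a negative answer as posed. The condition on Set has a second natural generalization, however. Say that an object has *size $\le\kappa$* if it is $\kappa^+$-presentable. For graphs, posets, groups or modules and large $\kappa$, this means cardinality $\le\kappa$. Call an endofunctor *$\kappa$-bounded* if it preserves objects of size $\le\kappa$. A monad on Set is $\kappa$-bounded exactly when the infinite cardinal $\kappa$ is a pre-fixpoint.

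**Theorem B.** *Let $D$ be a small diagram of mono-preserving monads on a locally $\lambda$-presentable category. Suppose there are arbitrarily large $\kappa$ such that all monads of $D$ are $\kappa$-bounded and one of the following holds:*

* *(a) $\lambda=\omega$ and $2^{<\kappa}=\kappa$;*
* *(b) $\kappa^{<\lambda}=\kappa$, and every object of size $\le\kappa$ embeds in an injective object of size $\le\kappa$.*

*Then $D$ has a colimit. For every Grothendieck topos and every Grothendieck abelian category, there is a $\lambda$ such that (b) holds for all sufficiently large $\kappa=\kappa^{<\lambda}$.*

No accessibility, separatedness or splitting of epimorphisms is assumed. Dropping the arithmetic in (a) gives the following statement.

> **Size Principle.** On every locally finitely presentable category, every small diagram of mono-preserving monads that are jointly $\kappa$-bounded for arbitrarily large $\kappa$ has a colimit.

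**Theorem C.** *The Size Principle is independent of ZFC. It follows from GCH, and it consistently fails for a coproduct of two monads. It is refutable in ZFC if "mono-preserving" is omitted, or if "finitely presentable" is weakened to "$\aleph_1$-presentable".*

For an infinite regular $\lambda$, an ultrafilter on $X$ is *$\lambda$-indecomposable* if every function $X\to\lambda$ is bounded on one of its members. For $\lambda=\omega$ this means countably complete. An ultrafilter is *uniform* if all its members have cardinality $|X|$.

**Theorem D.** *For an infinite cardinal $\nu$, the following are equivalent.*

1. *Some $\nu^+$-accessible monad on Set and some free monad have no coproduct.*
2. *There is an infinite regular $\lambda\le\nu$ such that every regular $\mu>\nu$ carries a uniform $\lambda$-indecomposable ultrafilter.*

*Consequently, the answer to Problem 2 is yes if there is no inner model with a measurable cardinal, and no if there is a strongly compact cardinal. For $\aleph_n$-accessible monads, $n<\omega$, the answer is yes in ZFC.*

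The last theorem shows that the splitting hypothesis in Adámek's coequalizer theorem is necessary in two large classes of categories.

**Theorem E.** *Monads on a Grothendieck topos have all coequalizers iff every epimorphism of the topos splits. Monads on $R$-Mod have all coequalizers iff the ring $R$ is semisimple.*

### Sources of ideas

Lemma 1 adapts Koubek's counting argument for set functors [15], together with the tree argument for local character in Shelah's stability theory. Filters attached to elements of set functors go back to Trnková [18]. Earlier links between set functors and large cardinals appear in [3, 5, 9]. Section 7 develops the idea of the coequalizer counterexample in [1].

## 2. Preliminaries

Monads are classes, so we work in NBG with global choice, a conservative extension of ZFC. Statements about provability in ZFC are meant in this sense. For standard set theory, see [12].

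**Algebras.** A *$D$-algebra* is an object with Eilenberg–Moore structures for all monads of $D$, compatible with the morphisms of $D$. Over a locally presentable base we use three facts.

* $D$ has a colimit iff free $D$-algebras exist (Kelly [13]; see [1, 3.8]).
* An endofunctor $H$ generates a free monad iff free $H$-algebras exist. The algebras of that monad are then the $H$-algebras (Barr [7]).
* A free $H$-algebra $X$ on $A$ satisfies $X\cong A+HX$ (Lambek's lemma).

We specify monads by giving operations and equations and exhibiting free algebras. The forgetful functors concerned create absolute coequalizers, so they are monadic by Beck's theorem.

**Size.** Let $\mathcal A$ be locally $\lambda$-presentable, and let $\mathcal G$ be a skeleton of its $\lambda$-presentable objects. Identify $\mathcal A$ with the category of functors $\mathcal G^{op}\to\mathrm{Set}$ preserving $\lambda$-small limits [6, 1.46]. Put
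$$UX=\coprod_{G\in\mathcal G}\mathcal A(G,X).$$
Then $U$ preserves monomorphisms and $\lambda$-directed colimits. A morphism $f$ into $B$ factors through a subobject $X\subseteq B$ iff $Uf$ lands in $UX$.

Call $\kappa$ *admissible* if $\kappa^{<\lambda}=\kappa$ and $\kappa$ exceeds both $\lambda$ and the number of morphisms of $\mathcal G$. For such $\kappa$ we have the following standard facts.

* Objects of size $\le\kappa$ form a set up to isomorphism. They are closed under colimits of diagrams with at most $\kappa$ morphisms.
* $X$ has size $\le\kappa$ iff $|UX|\le\kappa$. For "if", use the canonical diagram of $X$. Conversely, $X$ is a retract of a $\lambda$-directed colimit of at most $\kappa^{<\lambda}$ objects of $\mathcal G$.
* A subset of $UB$ of cardinality $\le\kappa$ generates a subobject of size $\le\kappa$. One closes it under the restriction maps and under the partial operations, of arity $<\lambda$, that express preservation of limits.

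If $\lambda=\omega$, then $\mathcal A$ is the category of models of a many-sorted first-order theory in a language of cardinality $<\kappa$. In that case, fewer than $\kappa$ elements generate a subobject with fewer than $\kappa$ elements.

For infinite $\kappa$, let $\mu(\kappa)$ be the least cardinal $\mu$ with $\kappa^\mu>\kappa$. It is regular, it is at most $\operatorname{cf}\kappa$, and $\kappa^{<\mu(\kappa)}=\kappa$.

## 3. A Löwenheim–Skolem theorem and the proof of Theorem B

Let $F:\mathcal A\to\mathrm{Set}$ be a functor and $t\in FX$. A morphism $u:Z\to X$ *supports* $t$ if, for all $g,h:X\to Y$,
$$gu=hu\quad\Longrightarrow\quad Fg(t)=Fh(t).$$

**Lemma 1.** *Suppose $|FY|\le\kappa$ whenever $Y$ has size $\le\kappa$, and put $\mu=\mu(\kappa)$. Let $(x_j:X_j\to X)_{j<\mu}$ be the colimit of a chain of objects of size $\le\kappa$. Then every $t\in FX$ is supported by some $x_j$.*

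*Proof.* Consider the tree of sequences in $\kappa$ of length $<\mu$, ordered by extension. It has $\kappa$ nodes. Hence the colimit $Y$ of the diagram $s\mapsto X_{\operatorname{length}(s)}$ has size $\le\kappa$.

Each branch $b:\mu\to\kappa$ induces a morphism $e_b:X\to Y$. Since $\kappa^\mu>|FY|$, there are branches $b\ne c$ with $Fe_b(t)=Fe_c(t)$. Let $j$ be least with $b(j)\ne c(j)$.

Suppose $g,h:X\to Y'$ satisfy $gx_j=hx_j$. To a node $s$ of length $k$ assign $hx_k$ if $s$ extends $c{\restriction}(j+1)$, and $gx_k$ otherwise. This is a cocone, because $gx_k=hx_k$ for $k\le j$. The induced $r:Y\to Y'$ satisfies $re_b=g$ and $re_c=h$. Therefore $Fg(t)=Fh(t)$. ∎

**Proposition 2.** *Let $\kappa$ be admissible and satisfy (a) or (b) of Theorem B. Let $(F_i)$ be a family of at most $\kappa$ mono-preserving, $\kappa$-bounded endofunctors, and let $b_i:F_iB\to B$ be morphisms. Then every subset of $UB$ of cardinality $\le\kappa$ lies in a subobject of size $\le\kappa$ that is closed under all $b_i$.*

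*Proof.* Put $F=\coprod_iUF_i$ and $\mu=\mu(\kappa)$, so that $\lambda\le\mu\le\kappa$. The functor $F$ preserves monomorphisms and satisfies the hypothesis of Lemma 1. For $X\subseteq B$ we regard $FX$ as a subset of $FB$.

Construct an increasing chain $(B_\alpha)_{\alpha<\kappa^+}$ of subobjects of size $\le\kappa$ such that:

* $B_0$ contains the given subset;
* each $b_i$ maps $F_iB_\alpha$ into $B_{\alpha+1}$;
* $B_\alpha=\bigcup_{\beta<\alpha}B_\beta$ whenever $\operatorname{cf}\alpha\ge\lambda$.

In case (a), also take every $B_\alpha$ to be an elementary substructure of $B$.

Suppose no $B_\alpha$ is closed under all $b_i$. For each $\alpha$ in the stationary set $E=\{\alpha<\kappa^+:\operatorname{cf}\alpha=\mu\}$, we can then choose
$$t_\alpha\in FB_\alpha\setminus\bigcup_{\beta<\alpha}FB_\beta .$$
These are distinct elements of $FB$. We derive a contradiction in each case.

**Case (b).** Apply Lemma 1 to a cofinal subchain of length $\mu$ below $\alpha$. It shows that $t_\alpha$ is supported by $B_\beta\subseteq B_\alpha$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for $\kappa^+$ many $\alpha$.

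Choose a monomorphism $e:B_\beta\to J$ with $J$ injective of size $\le\kappa$, and extend it to $p:B\to J$. Since $|FJ|\le\kappa$, two of these indices $\alpha<\alpha'$ satisfy $Fp(t_\alpha)=Fp(t_{\alpha'})$.

Choose a monomorphism $m:B_{\alpha'}\to J'$ with $J'$ injective, and then $q:J\to J'$ with $qe=m{\restriction}B_\beta$. The morphisms $m$ and $qp$ agree on $B_\beta$. Hence
$$Fm(t_\alpha)=F(qp)(t_\alpha)=F(qp)(t_{\alpha'})=Fm(t_{\alpha'}).$$
This contradicts the injectivity of $Fm$.

**Case (a).** Sequences in $\kappa$ of length $<\operatorname{cf}\kappa$ are bounded, so $2^{<\kappa}=\kappa$ gives $\mu=\operatorname{cf}\kappa$. Write each $UB_\beta$ as an increasing union $\bigcup_{j<\mu}Z(\beta,j)$ of sets of cardinality $<\kappa$.

For $\alpha\in E$, choose an increasing cofinal sequence $(\beta_j)_{j<\mu}$ in $\alpha$. Let $X_j$ be the subobject generated by $\bigcup_{k<j}Z(\beta_k,j)$. These subobjects have fewer than $\kappa$ elements and form a chain with union $B_\alpha$. By Lemma 1, some $X_{j(\alpha)}$ supports $t_\alpha$.

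By Fodor's lemma, $\beta_{j(\alpha)}$ has the same value $\gamma$ for $\kappa^+$ many $\alpha$. The subobject $X_{j(\alpha)}$ is determined by the sequence $(\beta_k)_{k<j(\alpha)}$ in $\gamma$, and there are at most $\kappa^{<\mu}=\kappa$ such sequences. So a single subobject $X$, with $|UX|<\kappa$, supports $t_\alpha$ for all $\alpha$ in a set $E'$ of cardinality $\kappa^+$.

We now use special models [10, §5.1]. If $2^{<\kappa}=\kappa>\omega$, a complete theory with infinite models, in a language of cardinality $<\kappa$, has a model of cardinality $\kappa$ into which all its models of cardinality $\le\kappa$ embed elementarily. Apply this to the theory of $B$ with constants for the elements of $X$. (Code sorts by predicates, and afterwards discard elements lying in no sort.)

We obtain an object $M$ of size $\le\kappa$ and monomorphisms $e_\alpha:B_\alpha\to M$, for $\alpha\in E'$, which all agree on $X$. For $\alpha<\alpha'$ in $E'$,
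$$Fe_\alpha(t_\alpha)=Fe_{\alpha'}(t_\alpha)\ne Fe_{\alpha'}(t_{\alpha'}).$$
The equality holds because $X$ supports $t_\alpha$, and the inequality because $Fe_{\alpha'}$ is injective. Thus $|FM|\ge\kappa^+$, a contradiction. ∎

**Remark 3.** On Set, condition (b) holds with $\lambda=\omega$, and preservation of monomorphisms can be omitted from Proposition 2. Every set functor preserves injections with nonempty domain, and we may take $B_0$ nonempty unless $B$ is empty.

**Proof of Theorem B.** The category of $D$-algebras is complete and locally small, and its forgetful functor preserves limits. Given an object $A$, choose an admissible $\kappa$ as in the hypothesis, exceeding $|UA|$ and the number of monads in $D$.

By Proposition 2, every morphism from $A$ to a $D$-algebra factors through a closed subobject of size $\le\kappa$. That subobject inherits the equations of a $D$-algebra. The $D$-algebras of size $\le\kappa$ therefore provide a solution set. The adjoint functor theorem gives free $D$-algebras, so the colimit exists.

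In a Grothendieck topos or Grothendieck abelian category, the monomorphisms are cofibrantly generated by a set of morphisms [8, Proposition 1.12]. Choose $\lambda$ so that the category is locally $\lambda$-presentable and these morphisms have $\lambda$-presentable domains and codomains. Let $\kappa$ be admissible and let $X$ have size $\le\kappa$. The small object argument embeds $X$ in an injective object in $\lambda$ steps, each attaching at most $\kappa$ cells. The result has size $\le\kappa$, which proves (b). ∎

## 4. Proof of Theorem A

A graph consists of sets $V,E$ with source and target maps $E\rightrightarrows V$. Let $\Lambda X$ be the set of loops of a graph $X$.

**The monad $S$.** An $S$-algebra is a graph with a function $\sigma:V\to V$ and, for each edge $e:x\to y$, a chosen edge $e':\sigma x\to y$.

The free algebra $SX$ has vertices $V\times\mathbb N$. It has an edge $(e,n):(x,n)\to(y,0)$ for each $e:x\to y$ and $n\in\mathbb N$. Both operations increase $n$ by one. The monad $S$ is finitary, and $SX$ has the same loops as $X$.

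**The monad $T$.** A $T$-algebra is a graph with a chosen edge $\tau(x,y,M):x\to y$ for all vertices $x,y$ and every set $M$ of loops, subject to
$$\tau(x,x,M)=\tau(x,x,\varnothing).$$
Homomorphisms satisfy $h\tau(x,y,M)=\tau(hx,hy,h[M])$.

The free algebra $TX$ is obtained in two steps. First add one loop at each vertex. Then add an edge $x\to y$ for each pair $x\ne y$ and each set of old and new loops. The second step creates no loops, so all operations are now defined.

These descriptions show that $S$ and $T$ preserve monomorphisms.

**Pre-fixpoints.** Given $A$ and $\alpha$, take an infinite $\nu\ge|A|+\alpha$. Let $K$ have $\nu$ vertices, $\nu$ loops at each vertex, and $2^\nu$ edges $x\to y$ whenever $x\ne y$. Put $X=\nu\cdot(K+A)$. Then $X\cong X+A\cong\alpha\cdot X$. Both $SX$ and $TX$ have $\nu$ vertices, $\nu$ loops and $2^\nu$ edges. So both embed in $K$, and hence in $X$.

**No coproduct.** For an ordinal $\gamma$, let $B_\gamma$ have vertices $0,1$ and edges $(x,y,\xi):x\to y$ for all $\xi\le\gamma$. Define
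$$\sigma x=1,\qquad (x,y,\xi)'=(1,y,\xi),\qquad \tau(x,x,M)=(x,x,0).$$
For $x\ne y$, put $\tau(x,y,M)=(x,y,\xi)$, where $\xi\le\gamma$ is least with $(1,1,\xi)\notin M$. If there is no such $\xi$, use $0$.

Suppose $B$ is a free $(S,T)$-algebra on one vertex $v$. Let $h:B\to B_\gamma$ be the homomorphism with $hv=0$. The edge $\tau(v,\sigma v,\Lambda B)'$ is a loop of $B$, so
$$\tau(0,1,h[\Lambda B])'\in h[\Lambda B].$$
By the definition of $\tau$, this forces $h[\Lambda B]$ to contain every $(1,1,\xi)$. Thus $|\Lambda B|\ge|\gamma|$ for every ordinal $\gamma$, which is impossible. ∎

## 5. Proof of Theorem C

Under GCH every infinite $\kappa$ satisfies $2^{<\kappa}=\kappa$, so Theorem B gives the Size Principle. One construction will give all three negative assertions.

### 5.1. The base category

Let $\top$ be the one-point structure with $x<x$. Let $\mathcal K$ consist of $\top$ together with either all strict partial orders or all well-founded ones. Morphisms preserve $<$. The object $\top$ is terminal and maps to no strict partial order. A coproduct in $\mathcal K$ is $\top$ if some summand is $\top$, and is the disjoint union otherwise.

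Let $\operatorname{Fam}\mathcal K$ be the category of families $X=(X_l)_{l\in L}$ in $\mathcal K$. A morphism consists of a function $f$ on indices and morphisms $X_l\to X'_{f(l)}$. Coproducts concatenate families. Write $VX$ for the disjoint union of the underlying sets of the $X_l$. Our base is
$$\mathcal A=\operatorname{Fam}\mathcal K\times\mathrm{Set}.$$

A family is the same as a map $p:VX\to L$ with a transitive relation satisfying
$$x<y\Rightarrow px=py,\qquad (x<x\ \wedge\ px=py)\Rightarrow x=y.$$
These are finitary Horn axioms, so the first version of $\mathcal A$ is locally finitely presentable. The well-founded version adds the axiom $\bigwedge_n x_{n+1}<x_n\Rightarrow x_0<x_0$, and is locally $\aleph_1$-presentable [6, Chapter 5]. Monomorphisms are the morphisms injective on each sort. For the cardinals $\kappa_i$ below, size $\le\kappa_i$ means cardinality $\le\kappa_i$.

### 5.2. The data

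We need uncountable cardinals $\kappa_i$ and a continuous increasing sequence of cardinals $\theta_i$, indexed by all ordinals, with
$$\theta_0=0,\qquad \theta_i<\kappa_i,\qquad \kappa_i^{\theta_i+\aleph_0}=\kappa_i,\qquad \theta_{i+1}=\kappa_i^+.$$
Put $C=\{\theta_i:i\in\mathrm{Ord}\}$.

We declare *tame* either all strict partial orders or just the well-founded ones. In both cases, an object that maps to a tame object is tame. We also need infinite tame linear orders $N_\xi$, for all ordinals $\xi$, such that:

* **(N1)** $N_\xi$ does not embed in $N_\eta$ for $\eta<\xi$.
* **(N2)** $|N_\xi|\le\kappa_i$ for $\xi<\kappa_i^+$.
* **(N3)** If $X$ is tame and $|X|\le\kappa_i$, the ordinals $\xi$ admitting a morphism $N_\xi\to X$ are bounded below $\kappa_i^+$.

**Proposition 4.** *Given these data, there are monads $S,T$ on $\mathcal A$ that are $\kappa_i$-bounded for all $i$ and have no coproduct. If $\top$ is the only non-tame object of $\mathcal K$, they preserve monomorphisms.*

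*Proof.* **Ranks.** For tame $X$ put
$$r(X)=\sup\{\xi+1:\text{there is a morphism }N_\xi\to X\},$$
and put $r(X)=\infty$ otherwise. A morphism $X\to Y$ implies $r(X)\le r(Y)$.

Put $M_\alpha=\coprod_{\xi<\alpha}N_\xi$ and $M_\infty=\top$. These objects form a chain in $\mathcal K$. A morphism from a linear order into a disjoint union of strict orders is an embedding into one summand. Hence (N1) gives
$$r(M_\alpha)=\alpha,\qquad r(X+M_\alpha)=\max(r(X),\alpha).\tag{1}$$

Let $s(\alpha)$ be the least ordinal $\ge\alpha$ that is odd or belongs to $C$. Let $t(\alpha)$ be the least even ordinal $\ge\alpha$, where limit ordinals count as even. Let both fix $\infty$. These maps are monotone and idempotent, and increase an ordinal by at most one. Their common ordinal fixpoints are exactly the members of $C$.

For $c\in\{s,t\}$, define an endofunctor of $\mathcal K$ by $F_cX=M_{c(r(X))}$, using the chain maps on morphisms. By (1), $F_c$ sends the injection $X\to X+F_cX$ to an identity. Therefore
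$$X^c=X+F_cX$$
is the free $F_c$-algebra on $X$. We record two consequences of (1).

* If a tame $X$ carries both an $F_s$- and an $F_t$-algebra structure, then $r(X)\in C$.
* The objects $\top$ and $M_\theta$, for $\theta\in C$, carry both structures, given by identities.

For a family $X$, let $X^c$ be the family $(X_l^c)$.

**The monads.** Define $G:\mathrm{Set}\to\operatorname{Fam}\mathcal K$ as follows. The family $GW$ has one member $\top$. For every $i$ and every $D\subseteq W$ of cardinality $\theta_i$, it also has a member $M_{\theta_i+1}$ indexed by $D$. For a function $f$, the morphism $Gf$ sends the $D$-member identically to the $f[D]$-member if $|f[D]|=|D|$. It sends all other members to $\top$. This defines a functor, and it preserves monomorphisms.

An $S$-algebra is an object $(X,W)$ with an $F_s$-structure on each $X_l$ and a function $v:VX\to W$. A $T$-algebra is an object $(X,W)$ with an $F_t$-structure on each $X_l$ and a morphism $g:GW\to X$. The free algebras are
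$$S(X,W)=(X^s,\ W+V(X^s)),\qquad T(X,W)=((X+GW)^t,\ W).$$

By (N2) and (N3), the functors $(-)^c$ are $\kappa_i$-bounded. If $|W|\le\kappa_i$, the sets $D$ occurring in $GW$ have cardinality $\le\theta_i$. There are at most $\kappa_i$ of them, and each indexes a member of cardinality $\le\kappa_i$. Thus $S$ and $T$ are $\kappa_i$-bounded.

Suppose $\top$ is the only non-tame object, and let $X\to Y$ be injective in $\mathcal K$. If $Y$ is tame, then $X^c\to Y^c$ is a disjoint union of injections. If $Y=\top$, then either $X=\top$, or $X$ is tame with at most one point and $r(X)=0$. Either way $X^c=X$. It follows that $S$ and $T$ preserve monomorphisms.

**No initial algebra.** Fix an ordinal $j$. Let $Y$ be the family consisting of $\top$ and the objects $Y_i=M_{\theta_{i+1}}$ for $i<j$. Make $(Y,VY)$ an $(S,T)$-algebra as follows. Use identities for $v$ and for all $F_c$-structures. If $|D|=\theta_i$ with $i<j$, let $g$ include the $D$-member in $Y_i$. Let it send all other members to $\top$.

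Suppose $(X,W)$ is an initial $(S,T)$-algebra, and let $(h,k):(X,W)\to(Y,VY)$ be the homomorphism. We prove by induction that $|k[W]|\ge\theta_i$ for all $i\le j$. The zero and limit cases are immediate.

Assume the claim for some $i<j$. Choose $D\subseteq W$ of cardinality $\theta_i$ on which $k$ is injective. Let $X_l$ be the member of $X$ into which $g$ maps the $D$-member of $GW$. Then $r(X_l)>\theta_i$. Since $(h,k)$ commutes with $g$, the morphism $h$ sends $X_l$ into $Y_i$. So $X_l$ is tame and $r(X_l)\in C$. Hence $r(X_l)\ge\kappa_i^+$.

The image $h[X_l]$, with the order induced from $Y_i$, is tame and also has rank $\ge\kappa_i^+$. By (N3), it has at least $\kappa_i^+=\theta_{i+1}$ points. Since $(h,k)$ commutes with $v$, this image lies in $k[W]$. This completes the induction.

Thus $|W|\ge\theta_j$ for every $j$, which is impossible. ∎

### 5.3. Two examples in ZFC

Let tame mean well-founded, and let $N_\xi$ be the ordinal $\omega+\xi$. Let $\kappa_i$ be a strong limit cardinal of cofinality $>\theta_i+\aleph_0$. Conditions (N1) and (N2) are clear. Condition (N3) holds because a well-founded order of cardinality $\le\kappa_i$ has height $<\kappa_i^+$.

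If $\mathcal K$ contains all strict orders, Proposition 4 gives a counterexample on a locally finitely presentable category. If $\mathcal K$ contains only the well-founded ones and $\top$, it gives a mono-preserving counterexample on a locally $\aleph_1$-presentable category. These are the two ZFC refutations. In both, $2^{<\kappa_i}=\kappa_i$.

### 5.4. Consistent failure of the Size Principle

Kojman and Shelah proved the following [14, Theorem 3.10]. If $\kappa$ is regular and $\nu^+<\kappa<2^\nu$ for some cardinal $\nu$, then there is no *universal* linear order of cardinality $\kappa$, that is, none embedding all linear orders of that cardinality.

By Easton's theorem, it is consistent that for every limit ordinal $\delta$,
$$2^{\aleph_{\delta+1}}=\aleph_{\delta+2},\qquad 2^{\aleph_{\delta+2}}=2^{\aleph_{\delta+4}}=\aleph_{\delta+5}.$$
Assume this. For $\kappa=\aleph_{\delta+4}$ we have $2^\kappa=\kappa^+$, and Hausdorff's formula gives $\kappa^{\aleph_{\delta+1}}=\kappa$. Taking $\nu=\aleph_{\delta+2}$ shows that there is no universal linear order of cardinality $\kappa$. Choose the $\kappa_i$ among these cardinals. Let $\mathcal K$ contain all strict partial orders, and declare them all tame.

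For each $i$, list the linear orders of cardinality $\kappa_i$, up to isomorphism, as $(L^i_\zeta)_{\zeta<\kappa_i^+}$. Define $N_\xi$ recursively for $\theta_i\le\xi<\kappa_i^+$. The ordered sum of the earlier $N_\eta$ has cardinality $\le\kappa_i$, so some $L^i_\zeta$ does not embed in it. Let $N_\xi$ be the ordered sum of this $L^i_\zeta$ and all $L^i_\eta$ with $\eta<\xi$. Then $|N_\xi|=\kappa_i$, and (N1) and (N2) hold.

For (N3), extend a strict order $X$ of cardinality $\le\kappa_i$ to a linear order. Some $L^i_\zeta$ does not embed in that linear order. So there is no morphism $N_\xi\to X$ when $\max(\theta_i,\zeta)<\xi<\kappa_i^+$. For $\xi\ge\kappa_i^+$ there is none either, because $|N_\xi|>\kappa_i$.

Proposition 4 now gives two mono-preserving monads on a locally finitely presentable category that violate the Size Principle. ∎

## 6. Proof of Theorem D

**(2) implies (1).** Let $HX$ be the set of $\lambda$-indecomposable ultrafilters on $X$. Pushforward makes $H$ a functor. If $\kappa$ is a strong limit cardinal of cofinality $\lambda$, every member of $H\kappa$ contains a bounded subset of $\kappa$. Hence
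$$|H\kappa|\le\sum_{\xi<\kappa}2^{2^{|\xi|}}=\kappa .$$
There are arbitrarily large such $\kappa$. By Proposition 2 and the adjoint functor theorem, $H$ generates a free monad.

Let $S$ be the free monad on $X\mapsto X^\nu$. It is $\nu^+$-accessible. Suppose the two monads have a coproduct. Its free algebra on an infinite set $A$ satisfies
$$X\cong A+HX+X^\nu.$$
For $\kappa=|X|$ we get $|H\kappa|\le\kappa=\kappa^\nu$. So $\mu=\mu(\kappa)$ is a regular cardinal greater than $\nu$.

Take a uniform $\lambda$-indecomposable ultrafilter on $\mu$. For each $b:\mu\to\kappa$, push it forward along $j\mapsto b{\restriction}j$ to the tree of sequences of length $<\mu$. Distinct branches share only a bounded initial segment, so these pushforwards are distinct. The tree has $\kappa$ nodes. Therefore $|H\kappa|\ge\kappa^\mu>\kappa$, a contradiction.

**(1) implies (2).** Assume (2) fails, and let $H$ generate a free monad. By Lambek's lemma, $|H\kappa|\le\kappa$ for arbitrarily large $\kappa$. Every nonempty set of cardinality $\le\kappa$ is a retract of $\kappa$, so $H$ is $\kappa$-bounded for arbitrarily large $\kappa$.

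*Claim.* $H$ is $\theta$-bounded for arbitrarily large $\theta$ with $\theta^\nu=\theta$.

Suppose not. Then there is a fixed regular $\lambda\le\nu$ such that $H$ is $\kappa$-bounded for arbitrarily large $\kappa$ with $\mu(\kappa)=\lambda$. Applying Lemma 1 with such a $\kappa\ge|X|$ gives:

> $(*)$ For every set $X$, every $t\in HX$ and every $f:X\to\lambda$, the function $f$ is bounded on some subset supporting $t$.

The subsets supporting $t$ are closed under supersets. They are also closed under binary intersections. Indeed, suppose $Z,Z'$ support $t$ and $g,h$ agree on $Z\cap Z'$. The function equal to $g$ on $Z$ and to $h$ elsewhere agrees with $g$ on $Z$ and with $h$ on $Z'$. So $Hg(t)=Hh(t)$.

Since (2) fails, some regular $\mu>\nu$ carries no uniform $\lambda$-indecomposable ultrafilter. There are arbitrarily large strong limit cardinals $\theta$ of cofinality $\mu$ with $|H\xi|<\theta$ for all $\xi<\theta$. Each satisfies $\theta^\nu=\theta$. Fix one, and let $t\in H\theta$.

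Suppose no bounded subset of $\theta$ supports $t$. Then the supports of $t$ and the final segments of $\theta$ lie in a common ultrafilter, which is $\lambda$-indecomposable by $(*)$. Push it forward along a monotone unbounded map $\theta\to\mu$. The result is a uniform $\lambda$-indecomposable ultrafilter on $\mu$, contrary to the choice of $\mu$.

So some ordinal $0<\xi<\theta$ supports $t$. Comparing the identity of $\theta$ with a retraction onto $\xi$ shows that $t$ lies in the image of $H\xi$. Hence $|H\theta|\le\sum_{\xi<\theta}|H\xi|\le\theta$. This proves the claim.

Now let $S$ be $\nu^+$-accessible. For infinite $\theta$, every element of $S\theta$ comes from $S\nu$ along a map $\nu\to\theta$. Thus $|S\theta|\le|S\nu|\cdot\theta^\nu$. By the claim, $S$ and $H$ are jointly $\theta$-bounded for arbitrarily large $\theta$.

Proposition 2, Remark 3 and the adjoint functor theorem now give free algebras in the category of sets with an Eilenberg–Moore $S$-structure and an $H$-algebra structure. So $S$ has a coproduct with the free monad on $H$, and (1) fails.

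**The consequences.**

* A uniform $\lambda$-indecomposable ultrafilter on a cardinal $\mu>\lambda$ yields an inner model with a measurable cardinal (Donder [11]; see [19, Proposition 6.5]). Without such a model, in particular if $V=L$, condition (2) fails for every $\nu$.
* Let $\nu$ be strongly compact and $\mu>\nu$ regular. The filter of co-bounded subsets of $\mu$ extends to a $\nu$-complete ultrafilter. So (2) holds with $\lambda=\omega$.
* For regular $\lambda$, every $\lambda$-indecomposable ultrafilter is $\lambda^+$-indecomposable (Kunen and Prikry [16]). A uniform ultrafilter on $\aleph_{n+1}$ is not $\aleph_{n+1}$-indecomposable, so it is not $\aleph_k$-indecomposable for any $k\le n$. Thus (2) fails for $\nu=\aleph_n$. ∎

## 7. Proof of Theorem E

The "if" directions follow from [1, Theorem 3.9]. The converses use the following lemma.

**Lemma 5.** *Let $\mathcal A$ be locally presentable and let $P\to Q$ be a regular epimorphism. Suppose $\Phi:\mathcal A\to\mathrm{Set}$ is a functor such that:*

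* *(i) for every object $A$ and nonempty set $N$, $\Phi$ sends the fold map $A+N\cdot P\to A+P$ to an injection;*
* *(ii) $|\Phi(N\cdot Q)|\ge|N|$ for every set $N$.*

*Then some parallel pair of monad morphisms on $\mathcal A$ has no coequalizer.*

*Proof.* Write $Q$ as the coequalizer of a pair $P'\rightrightarrows P$. With $\mathcal P$ the covariant power-set functor, put
$$HX=\mathcal P\Phi X\cdot P',\qquad KX=\mathcal P\Phi X\cdot P,\qquad LX=\mathcal P\Phi X\cdot Q.$$
The $L$-algebras form the full subcategory of those $K$-algebras whose structure map coequalizes $H\rightrightarrows K$. There is no initial $L$-algebra, because $X\cong LX$ and (ii) would give $|\Phi X|\ge|\mathcal P\Phi X|$.

The fold maps in (i) are split epimorphisms, so $\Phi$ sends them to bijections. It therefore inverts $A+n\cdot P$ for every function $n$ between nonempty sets. In the free-algebra chain
$$A\to A+KA\to A+K(A+KA)\to\cdots$$
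the second arrow has this form. Hence the third is invertible, and the free $K$-algebra on $A$ exists [2]. Let $T$ be the free monad on $K$.

Each $L$-algebra $B$ gives a monad morphism from $T$ to the endomorphism monad $X\mapsto B^{\mathcal A(X,B)}$ [13]. Its components list the homomorphisms $TX\to B$. Let $M\subseteq T\times T$ be the intersection of the kernel pairs of all these monad morphisms. It exists objectwise because $\mathcal A$ is complete and well-powered, and it is a submonad.

By construction, the $T$-structure of an $L$-algebra $B$ coequalizes $MB\rightrightarrows TB$. Conversely, for every $X$, the pair $HX\rightrightarrows KX\to TX$ is coequalized by all homomorphisms into $L$-algebras. It therefore factors through $MX$. So a $T$-algebra coequalizing $M\rightrightarrows T$ is an $L$-algebra.

The algebras of the diagram $M\rightrightarrows T$ are thus exactly the $L$-algebras. They have no initial object, so the diagram has no colimit. ∎

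**Modules.** Suppose $R$ is not semisimple. Take a non-projective module $Q$ and an epimorphism from a free module $P$. Let $\Phi X$ be $\operatorname{Hom}(Q,X)$ modulo the maps that factor through a projective module.

This additive functor vanishes on free modules, which gives (i). If the difference of two distinct injections $Q\to N\cdot Q$ factored through a projective module, so would $\mathrm{id}_Q$. This gives (ii).

**Boolean toposes without choice.** A Boolean Grothendieck topos generated by subterminal objects satisfies choice [17, §VI.1]. So, if choice fails, some object is not the union of its subterminal subobjects. Let $P\ne0$ be the complement of that union. No nonzero subterminal object maps to $P$.

Let $Q$ be the image of $P\to1$, and put $\Phi=\operatorname{Hom}(Q,-)$. Every map $Q\to A+N\cdot P$ factors through $A$, since the preimage of each copy of $P$ is zero. This gives (i). Disjointness of coproducts and $Q\ne0$ give (ii).

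**Non-Boolean toposes.** Choose a non-complemented subobject $Z\subseteq W$. Then $W_0=Z\vee\neg Z$ is a proper subobject that meets every nonzero subobject of $W$. Let $\sigma$ be an infinite bound on the number of morphisms from subobjects of $W$ to $W$, and take a set $I$ with $|I|>\sigma$.

Put $P=I\cdot W$, and let $Q$ be its quotient obtained by gluing all copies along $W_0$. A morphism $x:Q\to X$ is a family of morphisms $x_i:W\to X$ that agree on $W_0$.

Call $x$ *thin* on a complemented subobject $W'\subseteq W$ if there are at most $\sigma$ distinct restrictions $x_i{\restriction}W'$. Write $x\sim y$ if both are thin on some such $W'$, and $x_i=y_i$ on its complement for all $i$.

This relation is reflexive and symmetric. For transitivity, let $W'$ witness $x\sim y$ and let $W''$ witness $y\sim z$. Then $x$ is thin on $W'$, and also on $W''\setminus W'$, where it equals $y$. So $x$ is thin on $W'\cup W''$. The same holds for $z$, and $W'\cup W''$ witnesses $x\sim z$. Postcomposition preserves $\sim$, so $\Phi X=\operatorname{Hom}(Q,X)/{\sim}$ is a functor.

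For (i), consider $x:Q\to A+N\cdot P=A+(N\times I)\cdot W$. Pulling back the summands along $x_i$ partitions $W$. These partitions agree on $W_0$. They therefore coincide, because the intersection of two differently labelled pieces misses $W_0$ and must be zero.

Let $W'$ be the common preimage of $(N\times I)\cdot W$. The restriction $x_i{\restriction}W'$ is determined by the common partition and a morphism $W'\to W$. So $x$ is thin on $W'$. If $y$ has the same composite to $A+P$, then it has the same $W'$ and agrees with $x$ outside it. Thus $x\sim y$. In particular, $\Phi$ sends the fold map followed by a coproduct injection to the identity. This proves (i).

For (ii), suppose two distinct injections $Q\to N\cdot Q$ are equivalent. Disjointness of coproducts forces the witness to be $W'=W$. But the canonical maps $W\to Q$ are pairwise distinct, since $W_0\ne W$ and every monomorphism in a topos is the equalizer of its cokernel pair. There are $|I|>\sigma$ of them, which contradicts thinness.

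Lemma 5 applies in all three cases. ∎
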